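\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bfG}{\mathbf G}
\newcommand{\bfU}{\mathbf U}
\newcommand{\bfH}{\mathbf H}
\newcommand{\bfB}{\mathbf B}
\newcommand{\bfN}{\mathbf N}
\newcommand{\bfZ}{\mathbf Z}
\newcommand{\cH}{\mathscr H}
\newcommand{\cK}{\mathscr K}
\newcommand{\cL}{\mathscr L}
\newcommand{\cT}{\mathscr T}
\newcommand{\sfR}{\mathsf R}
\newcommand{\sfp}{\mathsf p}
\newcommand{\bls}{\backslash}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ad}{\operatorname{Ad}}
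\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{(#1\,|\,#2)}

\title[A short proof of the equality of local ranks]{A short proof of the equality of ranks of local components of automorphic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bardestani and Salmasian proved that the rank of a local component of a square-integrable automorphic representation does not depend on the place. We give a short proof of their theorem. The rank is detected by explicit functions built from matrix coefficients of the Schr\"odinger representation, and the comparison of different places comes down to Parseval's identity. The orbit method, the topology of the unitary dual and functional calculus are not needed. The proof works over every number field, and it shows that the weak approximation hypothesis can be dropped.
\end{abstract}

\maketitle

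\section{Introduction}

Howe \cite{HoweRank} measured the size of a unitary representation of a symplectic group by its spectrum on the unipotent radical of the Siegel parabolic. In \cite{HoweLow} he showed that the resulting rank is the same for all local components of an automorphic representation. Analogues for other groups with an abelian unipotent radical are due to Li, to Dvorsky and Sahi, and to Kobayashi and Savin; see \cite{KS} and the introduction of \cite{BS}.

Salmasian \cite{Sal} replaced the abelian radical by a tower of Heisenberg groups, and so obtained a rank that is also available for the exceptional groups. The equality of local ranks in this sense is the main theorem of Bardestani and Salmasian \cite{BS}. The purpose of this note is to prove that theorem by elementary Fourier analysis.

To state it, let $k$ be a number field with completions $k_\nu$ and adele ring $\A$. Let $\bfG$ be an algebraic group over $k$ such that:
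\begin{itemize}
\item[(i)] $\bfG$ is connected and absolutely almost simple;
\item[(ii)] the absolute root system is different from $\mathsf A_1$, and the highest root is defined over $k$;
\item[(iii)] $\bfG(k)$ is dense in $\bfG(k_\nu)$ for each place $\nu$.
\end{itemize}
Let
\[
1\to F\to G_\A\xrightarrow{\ \sfp\ }\bfG(\A)\to 1
\]
be a topological central extension with $F$ finite. We suppose given a splitting over $\bfG(k)$, and call its image $G_k$. An irreducible unitary representation $\pi$ of $G_\A$ has local components $\pi_\nu$, whose ranks $\rk(\pi_\nu)$ are recalled in Definition \ref{dfn-rank}. The following statement is proved as Theorem \ref{thm-main}.

\begin{theorem*}
If $\pi$ is an irreducible subrepresentation of $L^2(G_k\bls G_\A)$, then $\rk(\pi_\nu)$ is the same for all places $\nu$ of $k$.
\end{theorem*}

For $k=\Q$ this is the theorem of \cite{BS}, where the extension to number fields is predicted. Condition (iii) is removed in Remark \ref{rmk-wa}.

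Let us compare the two proofs. Both follow Howe in expressing an upper bound on the rank as the vanishing of certain convolution operators on a unipotent group $\bfU$. In \cite{BS} the rank is first converted into the dimension of a coadjoint orbit. This uses Kirillov's correspondence and its bicontinuity over $\R$ and $\Q_p$. The operators then come from a separation theorem for arbitrary closed subsets of the unitary dual, which rests on the functional calculus of Dixmier and Hulanicki at the real place and on work of Gelfand and Kazhdan at the finite places. Finally, the places are compared by means of Moore's decomposition \cite{Moore} of $L^2(\bfU(\Q)\bls\bfU(\A))$. We use none of these results.

Our proof writes the operators down, one storey of the tower at a time. We have $\bfU=\bfH\rtimes\bfB$, where $\bfH$ is a Heisenberg group and $\bfB$ is a shorter tower. Let $\rho_t$ be the Schr\"odinger representation with central parameter $t\neq0$, extended to $\bfU(k_\nu)$. Given a function $a$ on $\bfB(k_\nu)$, we multiply it by an average over $t$ of conjugate matrix coefficients of $\rho_t$. The resulting function $A$ acts by zero whenever the center of $\bfH(k_\nu)$ acts trivially, and
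\[
(\rho_t\otimes\tau)(A)=\eta(t)\,P\otimes\tau(a)
\]
for every unitary representation $\tau$ of $\bfB(k_\nu)$. Here $\eta$ is the averaging weight and $P$ is an operator of rank one. By induction, this identity produces functions that detect the rank. By a second induction, it shows that their common kernel in $L^2(\bfU(k)\bls\bfU(\A))$ does not depend on $\nu$.

Several ingredients are not new. Orthogonality relations for such towers, and wave packets of their matrix coefficients, appear over $\R$ in Wolf's work on stepwise square integrable representations \cite{Wolf1}, \cite[Sec.~5]{Wolf2}. The expansion in Section \ref{sec-fourier} is the classical one behind theta series and Fourier--Jacobi coefficients \cite{Weil}, \cite{Ikeda}. The passage between $G_\A$ and $\bfU(\A)$ in Section \ref{sec-global}, by restriction of smooth vectors and weak approximation, is taken from \cite{BS}. We prove what we need of all three. Apart from the facts that enter the definition of the rank, the proof of the theorem uses only abelian Fourier analysis and the Sobolev lemma.

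\section{Towers of Heisenberg groups}\label{sec-tower}

For a unipotent $k$-group $\bfU$ we write $U_k$, $U_\nu$, $U_\A$ for its points over $k$, $k_\nu$, $\A$, and similarly for vector spaces. The quotient $[U]:=U_k\bls U_\A$ is compact, and we normalize Haar measure on $U_\A$ so that $[U]$ has volume one. Fix a nontrivial character $\psi$ of $\A/k$. Its restriction to each $k_\nu$ is nontrivial and is again denoted by $\psi$.

The Heisenberg group of a symplectic $k$-space $W$ of dimension $2m>0$ is $\bfH=W\times\mathbb G_a$, with product
\[
(w,z)(w',z')=\bigl(w+w',\ z+z'+\tfrac12\langle w,w'\rangle\bigr).
\]
We identify its center $\bfZ$ with $\mathbb G_a$.

\begin{dfn}
The trivial group is a \emph{tower of length $0$}. A \emph{tower of length $r\geq1$} is a $k$-group $\bfU=\bfH\rtimes\bfB$, where $\bfH$ is a Heisenberg group as above, and $\bfB$ is a tower of length $r-1$ acting on $\bfH$ through a $k$-homomorphism $\bfB\to\mathrm{Sp}(W)$.
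\end{dfn}

Conditions (i) and (ii) single out a tower in $\bfG$; see \cite[Sec.~3]{Sal} and \cite[Sec.~2]{BS}. Its first factor $\bfH$ is the unipotent radical of the Heisenberg parabolic attached to the highest root. The group $\bfB$ is obtained by repeating the construction in the simple factor of the Levi subgroup that satisfies (ii), and is trivial if there is no such factor.

Let $\bfU=\bfH\rtimes\bfB$ be any tower of positive length. Being unipotent, $\bfB$ fixes a nonzero vector $e\in W_k$. Induction applied to $e^\perp/ke$ gives a $\bfB$-stable Lagrangian $Y\subset W$ defined over $k$. Choose a complementary Lagrangian $X$ over $k$, and identify $x\in X$ with $(x,0)\in\bfH$. Put
\[
\bfN:=\{(y,z):y\in Y,\ z\in\mathbb G_a\}.
\]
This is an abelian normal subgroup of $\bfU$, and $\bfZ$ is central in $\bfU$. Each element of $\bfU$ is uniquely a product $nxb$, and also uniquely a product $nbx$, with $n\in\bfN$, $x\in X$, $b\in\bfB$. For a scalar $t$, local or global, define a character of $N_\nu$ or $N_\A$ by $\chi_t(y,z):=\psi(tz)$. Then
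\begin{equation}\label{eq-conj}
\chi_t(bnb^{-1})=\chi_t(n),\qquad
\chi_t\bigl(x(y,z)x^{-1}\bigr)=\psi\bigl(tz+t\langle x,y\rangle\bigr).
\end{equation}

\section{The rank at a place}\label{sec-rank}

Fix a place $\nu$. For $t\in k_\nu^\times$, let $\rho_t$ be the representation of $U_\nu$ induced from the character $nb\mapsto\chi_t(n)$ of $N_\nu B_\nu$. We realize it on $L^2(X_\nu)$: a function $\varphi$ on $X_\nu$ is extended to $U_\nu$ by $\varphi(nbx)=\chi_t(n)\varphi(x)$, and $U_\nu$ acts by right translation.

Write $b^{-1}\cdot x=\ell_b(x)+y_b(x)$ according to $W=X\oplus Y$, and set $q_b(x):=\frac12\langle\ell_b(x),y_b(x)\rangle$. Then $xb=b\,\bigl(y_b(x),q_b(x)\bigr)\,\ell_b(x)$. Together with \eqref{eq-conj}, this gives
\begin{equation}\label{eq-model}
\bigl(\rho_t((y,z)x'b)\varphi\bigr)(x)
=\psi\bigl(tz+t\langle x,y\rangle+tq_b(x+x')\bigr)\,\varphi\bigl(\ell_b(x+x')\bigr).
\end{equation}
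The quadratic form $q_b$, the unipotent linear map $\ell_b$ and its inverse $\ell_{b^{-1}}$ depend polynomially on $b$.

On $H_\nu$, formula \eqref{eq-model} is the Schr\"odinger representation with central character $z\mapsto\psi(tz)$. On $B_\nu$ it is the oscillator representation, which is the extension used in \cite{Sal} and \cite{BS}. Indeed, by the standard formulas for the stabilizer of a Lagrangian \cite{Weil}, \cite{Rao}, the two differ by a character of $B_\nu$ with values in the eighth roots of unity. This character is trivial because $B_\nu$ is divisible.

We regard representations of $B_\nu$ as representations of $U_\nu$ that are trivial on $H_\nu$. The representations singled out in \cite{Sal} can then be described recursively.

\begin{dfn}
The trivial representation of $U_\nu$ is \emph{rankable of rank $0$}. For $1\le e\le r$, the \emph{rankable representations of rank $e$} are the $\rho_t\otimes\tau$, where $t\in k_\nu^\times$ and $\tau$ is a rankable representation of $B_\nu$ of rank $e-1$.
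\end{dfn}

Now let $\bfU$ be the tower of $\bfG$, and let $r$ be its length. The extension $G_\A$ has a unique splitting over $U_\A$ \cite[Appendix I]{MW}, by which we view $U_\A$ as a subgroup of $G_\A$. Let $\A^\nu$ denote the adeles away from $\nu$, and put
\[
G_\nu:=\sfp^{-1}(\bfG(k_\nu)),\qquad G^\nu:=\sfp^{-1}(\bfG(\A^\nu)).
\]
The groups $U_k$ and $U_\nu$ are divisible, so they have no nontrivial homomorphisms to $F$. Hence the two lifts of $U_k$ coincide, that is, $U_k\subset G_k$. For the same reason $u\mapsto gug^{-1}u^{-1}$ is trivial on $U_\nu$ when $g\in G^\nu$, so that
\begin{equation}\label{eq-commute}
G^\nu\text{ centralizes }U_\nu .
\end{equation}

The local component $\pi_\nu$ of an irreducible unitary representation $\pi$ of $G_\A$ is the irreducible representation of $G_\nu$ of which $\pi|_{G_\nu}$ is a multiple.

\begin{dfn}\label{dfn-rank}
We write $\rk(\pi_\nu)=e$ if $\pi_\nu|_{U_\nu}$ is a direct integral of rankable representations of rank $e$.
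\end{dfn}

\begin{rmk}
The existence of such an $e\in\{0,\dots,r\}$ is Salmasian's purity theorem \cite[Thm~5.3.1]{Sal}; see also the remarks in \cite[Sec.~3]{BS}. The value $0$ means that $U_\nu$ acts trivially. Purity is presupposed by the statement of the main theorem, and we make no further use of it.
\end{rmk}

\section{Construction of separating functions}\label{sec-sep}

In this section $\nu$ is fixed and $\bfU$ is an arbitrary tower of length $r$. A continuous function on $U_\nu$ is called \emph{rapidly decreasing} if it has compact support (for finite $\nu$), or if it is $O((1+\|u\|)^{-j})$ for every $j$ (for archimedean $\nu$). Here $\|u\|$ is a norm of $\log u$; the coordinates $u=nxb$ lead to the same notion. For such a function $A$ and a unitary representation $\sigma$, put $\sigma(A):=\int_{U_\nu}A(u)\sigma(u)\,du$.

Suppose that $r\geq1$. We use the self-dual measure on $k_\nu$, measures on $X_\nu$ and $Y_\nu$ that are dual under $\psi(\langle x,y\rangle)$, and the product measures on $H_\nu$ and $U_\nu=H_\nu B_\nu$. The absolute value $|t|$ is the normalized one, and inner products $\ip{\cdot}{\cdot}$ are linear in the first variable.

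Let $\eta\in C_c^\infty(k_\nu^\times)$ and $\varphi\in C_c^\infty(X_\nu)$, and let $a$ be a rapidly decreasing function on $B_\nu$. For $h\in H_\nu$ and $b\in B_\nu$, define
\begin{equation}\label{eq-A}
A(hb):=a(b)\int_{k_\nu}\eta(t)\,\overline{\ip{\rho_t(hb)\varphi}{\varphi}}\,|t|^m\,dt .
\end{equation}
Let $P_\varphi$ be the operator $\alpha\mapsto\ip{\alpha}{\varphi}\varphi$ on $L^2(X_\nu)$.

\begin{lem}\label{lem-key}
The function $A$ has the following properties.
\begin{itemize}
\item[\rm(i)] It is rapidly decreasing.
\item[\rm(ii)] If $\sigma$ is a unitary representation of $U_\nu$ that is trivial on $Z_\nu$, then $\sigma(A)=0$.
\item[\rm(iii)] If $s\in k_\nu^\times$ and $\tau$ is a unitary representation of $B_\nu$, then
\[
(\rho_s\otimes\tau)(A)=\eta(s)\,P_\varphi\otimes\tau(a).
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) Insert \eqref{eq-model} into \eqref{eq-A} and substitute $\xi=tx$. This exhibits $\overline A$ as a Fourier transform,
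\[
\overline{A((y,z)x'b)}=\iint\psi\bigl(tz+\langle\xi,y\rangle\bigr)\,\Phi_{x',b}(t,\xi)\,d\xi\,dt,
\]
where
\[
\Phi_{x',b}(t,tx):=\overline{a(b)\eta(t)\varphi(x)}\;\psi\bigl(tq_b(x+x')\bigr)\,\varphi\bigl(\ell_b(x+x')\bigr).
\]
The functions $\Phi_{x',b}$ are smooth, and they are all supported in one compact subset of $k_\nu^\times\times X_\nu$. Moreover, $\Phi_{x',b}=0$ unless $b\in\supp a$ and
\begin{equation}\label{eq-supp}
x'\in\ell_b^{-1}(\supp\varphi)-\supp\varphi .
\end{equation}

If $\nu$ is finite, these conditions confine $(x',b)$ to a compact set. The $\Phi_{x',b}$ are therefore invariant under a common open subgroup of translations, so their Fourier transforms have a common compact support.

If $\nu$ is archimedean, \eqref{eq-supp} bounds $\|x'\|$ by a polynomial in $\|b\|$. Each derivative of $\Phi_{x',b}$ is then bounded by $|a(b)|$ times a polynomial in $\|b\|$. It is thus $O((1+\|x'\|+\|b\|)^{-j})$ for every $j$. Integration by parts in $(t,\xi)$ adds arbitrary polynomial decay in $(y,z)$.

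(ii) For $z\in Z_\nu$ we have $\rho_t(zhb)=\psi(tz)\rho_t(hb)$. The integrand of \eqref{eq-A} lies in $C_c^\infty(k_\nu^\times)$ as a function of $t$, so Fourier inversion gives
\begin{equation}\label{eq-inv}
\int_{Z_\nu}A(zhb)\,\psi(sz)\,dz=a(b)\,\eta(s)\,|s|^m\,\overline{\ip{\rho_s(hb)\varphi}{\varphi}}
\end{equation}
for $s\neq0$, and gives $0$ for $s=0$. The case $s=0$ proves (ii).

(iii) By \eqref{eq-model},
\[
\ip{\rho_s((y,0)x')\alpha}{\beta}=\int_{X_\nu}\psi(s\langle x,y\rangle)\,\alpha(x+x')\overline{\beta(x)}\,dx .
\]
Plancherel's theorem in $y$, followed by integration over $x'$, yields the orthogonality relation
\[
|s|^m\int_{H_\nu/Z_\nu}\ip{\rho_s(h)\alpha}{\beta}\,\overline{\ip{\rho_s(h)\alpha'}{\beta'}}\,dh=\ip{\alpha}{\alpha'}\ip{\beta'}{\beta}.
\]
Replace $\alpha$ by $\rho_s(b)\alpha$, and take $\alpha'=\rho_s(b)\varphi$ and $\beta'=\varphi$. Since $\rho_s(b)$ is unitary, we get
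\[
|s|^m\int_{H_\nu/Z_\nu}\overline{\ip{\rho_s(hb)\varphi}{\varphi}}\,\rho_s(hb)\,dh=P_\varphi
\qquad\text{for every }b\in B_\nu .
\]
With \eqref{eq-inv}, this says that $\int_{H_\nu}A(hb)\rho_s(hb)\,dh=a(b)\eta(s)P_\varphi$. Now tensor with $\tau(b)$ and integrate over $b$.
\end{proof}

We define countable sets $\cT_d(U_\nu)$ of rapidly decreasing functions, for $0\le d\le r$, by recursion. Let $\cT_0(U_\nu)$ be a sequence in $C_c(U_\nu)$ that forms an approximate identity. For $d\geq1$, let $\cT_d(U_\nu)$ consist of the functions \eqref{eq-A} in which
\begin{itemize}
\item $a$ runs through $\cT_{d-1}(B_\nu)$;
\item $\eta$ runs through a countable family with no common zero in $k_\nu^\times$;
\item $\varphi$ runs through a countable family that is dense in $L^2(X_\nu)$.
\end{itemize}
For a unitary representation $\sigma$ of $U_\nu$, set
\[
\cK_d(\sigma):=\bigcap_{A\in\cT_d(U_\nu)}\ker\sigma(A).
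\]

\begin{prp}\label{prp-rec}
We always have $\cK_0(\sigma)=0$. For $1\le d\le r$, the following hold.
\begin{itemize}
\item[\rm(i)] If $\sigma$ is trivial on $Z_\nu$, then $\cK_d(\sigma)$ is the whole space of $\sigma$.
\item[\rm(ii)] For $s\in k_\nu^\times$ and any unitary representation $\tau$ of $B_\nu$,
\[
\cK_d(\rho_s\otimes\tau)=L^2(X_\nu)\otimes\cK_{d-1}(\tau).
\]
\end{itemize}
\end{prp}

\begin{proof}
The first assertion is clear, and (i) is Lemma \ref{lem-key}(ii). By Lemma \ref{lem-key}(iii), a vector lies in $\cK_d(\rho_s\otimes\tau)$ exactly when all the operators $P_\varphi\otimes\tau(a)$ kill it. This means that its contraction with each $\varphi$ lies in the closed subspace $\cK_{d-1}(\tau)$. Since the $\varphi$ are dense, (ii) follows.
\end{proof}

\begin{cor}\label{cor-detect}
Let $\sigma$ be a direct integral of rankable representations of rank $e$, and let $0\le d\le r$. Then $\cK_d(\sigma)$ is the whole space if $e<d$, and is zero if $e\geq d$.
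\end{cor}

\begin{proof}
For a single rankable representation this follows from Proposition \ref{prp-rec} by induction on $d$. It passes to direct integrals because each $\sigma(A)$ acts fiberwise and $\cT_d(U_\nu)$ is countable.
\end{proof}

\section{Fourier expansion for $U_\A$}\label{sec-fourier}

Let $\bfU$ be a tower of length $r$, and let $\sfR_U$ be the representation of $U_\A$ on $L^2([U])$ by right translation.

\begin{prp}\label{prp-global}
For $0\le d\le r$, the subspace $\cK_d(\sfR_U|_{U_\nu})$ of $L^2([U])$ is independent of $\nu$.
\end{prp}

\begin{proof}
We use induction on $d$, for all towers at once. For $d=0$ the subspace is zero, so let $d\geq1$. We have $L^2([U])=\bigoplus_{t\in k}\cL_t$, where $Z_\A$ acts on $\cL_t$ by $z\mapsto\psi(tz)$. Fix $t\neq0$. For continuous $f\in\cL_t$, put
\[
f_t(u):=\int_{[N]}f(nu)\,\overline{\chi_t(n)}\,dn,\qquad u\in U_\A .
\]
By \eqref{eq-conj}, $f_t(nbu)=\chi_t(n)f_t(u)$ for $n\in N_\A$ and $b\in B_k$. So
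\[
(J_tf)(x,b):=f_t(bx)
\]
is a function on $X_\A\times[B]$.

Again by \eqref{eq-conj}, the characters of $[N]$ that agree with $\chi_t$ on $Z_\A$ are the characters $n\mapsto\chi_t(\gamma n\gamma^{-1})$ with $\gamma\in X_k$, each occurring once. Since $f$ is left $U_k$-invariant, the corresponding Fourier coefficient of $n\mapsto f(nu)$ is $f_t(\gamma u)$. The set $X_k$ represents the cosets $N_\A B_k\bls N_\A U_k$. Parseval's identity and unfolding therefore give
\[
\|f\|_2^2=\int_{N_\A U_k\bls U_\A}\sum_{\gamma\in X_k}|f_t(\gamma u)|^2\,du
=\int_{N_\A B_k\bls U_\A}|f_t(u)|^2\,du=\|J_tf\|_2^2 .
\]
Thus $J_t$ extends to an isometry of $\cL_t$ into $L^2(X_\A)\otimes L^2([B])$. Its definition involves no choice of place.

Now let $u\in U_\nu$ have image $\bar u$ in $B_\nu$. For $x\in X_\A$ we can write $xu=n\bar ux'$, where $n\in N_\nu$ and $x'\in X_\A$ agrees with $x$ away from $\nu$. Then
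\[
f_t(bxu)=\chi_t(n)\,f_t(b\bar ux').
\]
By the definition of $\rho_t$, this says that $J_t$ intertwines the action of $U_\nu$ on $\cL_t$ with $\rho_t\otimes\tau$, where $\tau$ is the representation $1\otimes\sfR_B|_{B_\nu}$ on $L^2(X_{\A^\nu})\otimes L^2([B])$. Proposition \ref{prp-rec} now gives
\[
\cK_d(\sfR_U|_{U_\nu})=\cL_0\oplus\bigoplus_{t\in k^\times}J_t^{-1}\Bigl(L^2(X_\A)\otimes\cK_{d-1}(\sfR_B|_{B_\nu})\Bigr).
\]
By induction, the right side does not depend on $\nu$.
\end{proof}

\section{Rank of automorphic representations}\label{sec-global}

We return to the tower $\bfU$ of $\bfG$. Let $(\pi,\cH)$ be an irreducible subrepresentation of $L^2(G_k\bls G_\A)$. Let $G_\infty$ and $G_{\mathrm{fin}}$ be the preimages in $G_\A$ of the archimedean and finite parts of $\bfG(\A)$. Denote by $\cH^\infty$ the space of vectors that are smooth under $G_\infty$ and fixed by some compact open subgroup $K$ of $G_{\mathrm{fin}}$. It is dense in $\cH$ and stable under $G_\A$.

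By the local Sobolev lemma on the manifolds $G_\A/K$, the elements of $\cH^\infty$ are continuous functions on $G_\A$. The same lemma provides, for each $K$ and each compact set $C\subset G_\A$, finitely many elements $D_i$ of the enveloping algebra of $\mathrm{Lie}(G_\infty)$ such that
\begin{equation}\label{eq-sob}
\sup_{g\in C}|f(g)|\le\sum_i\|\pi(D_i)f\|_2\qquad\text{for all $K$-fixed }f\in\cH^\infty .
\end{equation}
In particular, each $f\in\cH^\infty$ restricts to a continuous function $f|_{[U]}$ on $[U]$.

\begin{lem}\label{lem-pointwise}
Let $f\in\cH^\infty$, and let $A$ be rapidly decreasing on $U_\nu$. Then
\[
f^A(g):=\int_{U_\nu}A(u)f(gu)\,du
\]
is a continuous function on $G_k\bls G_\A$. It represents $\pi(A)f$, and its restriction to $[U]$ represents $\sfR_U(A)(f|_{[U]})$.
\end{lem}

\begin{proof}
The integral converges absolutely and locally uniformly in $g$. For finite $\nu$ this is clear, as $A$ has compact support. For archimedean $\nu$, the vectors $\pi(u)f$ are fixed by the same $K$ as $f$, by \eqref{eq-commute}. Also,
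\[
\|\pi(D_i)\pi(u)f\|_2=\|\pi(\Ad(u^{-1})D_i)f\|_2
\]
is bounded by a polynomial in $\|u\|$. By \eqref{eq-sob}, so is $\sup_{g\in C}|f(gu)|$, which gives the convergence. Hence $f^A$ is continuous. For the other two assertions, pair with a continuous compactly supported function on $G_k\bls G_\A$, respectively on $[U]$, and apply Fubini's theorem.
\end{proof}

\begin{thm}\label{thm-main}
Let $(\pi,\cH)$ be an irreducible subrepresentation of $L^2(G_k\bls G_\A)$. Then $\rk(\pi_\nu)$ does not depend on the place $\nu$.
\end{thm}

\begin{proof}
Fix $1\le d\le r$ and a place $\nu$. We show that the following are equivalent:
\begin{itemize}
\item[(a)] $\rk(\pi_\nu)<d$;
\item[(b)] $\pi(A)=0$ for all $A\in\cT_d(U_\nu)$;
\item[(c)] $f|_{[U]}\in\cK_d(\sfR_U|_{U_\nu})$ for all $f\in\cH^\infty$.
\end{itemize}
This suffices, because (c) is independent of $\nu$ by Proposition \ref{prp-global}.

Since $\pi|_{U_\nu}$ is a multiple of $\pi_\nu|_{U_\nu}$, Corollary \ref{cor-detect} shows that (a) and (b) are equivalent. Lemma \ref{lem-pointwise} shows that (b) implies (c).

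Assume (c), and let $A\in\cT_d(U_\nu)$. By Lemma \ref{lem-pointwise}, $f^A(1)=0$ for every $f\in\cH^\infty$. For $g\in G^\nu$, \eqref{eq-commute} then gives
\[
f^A(g)=(\pi(g)f)^A(1)=0 .
\]
So the continuous left $G_k$-invariant function $f^A$ vanishes on $G_kG^\nu$. This set is the full preimage of $\bfG(k)\bfG(\A^\nu)$, and it is dense in $G_\A$ by condition (iii). Hence $\pi(A)f=0$ for all $f\in\cH^\infty$, and (b) follows.
\end{proof}

\begin{rmk}\label{rmk-wa}
The theorem remains true without condition (iii), which was used only in the last paragraph of the proof. To see this, note first that the closure of $\bfG(k)$ in $\bfG(k_\nu)$ contains $U_\nu$, and is a Lie subgroup over $\R$ or $\Q_p$ by Cartan's theorem. Its Lie algebra contains the span of the subspaces $\Ad(\gamma)\mathrm{Lie}(U_\nu)$, $\gamma\in\bfG(k)$. Since $\bfG(k)$ is Zariski dense \cite[Cor.~18.3]{Borel}, this span is a nonzero ideal, hence all of $\mathrm{Lie}(\bfG(k_\nu))$. It follows that the closure $\Omega$ of $G_kG^\nu$ is an open subgroup of $G_\A$ containing $U_\nu$.

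Restriction of functions is therefore a bounded $U_\nu$-equivariant map $T:\cH\to L^2(G_k\bls\Omega)$. It is nonzero because $\cH$ is stable under translation. If (c) holds, the argument above gives $T\pi(A)=0$ for all $A\in\cT_d(U_\nu)$. These $\pi(A)$ must then vanish on the nonzero $U_\nu$-stable subspace $(\ker T)^\perp$. Thus $\cK_d(\pi|_{U_\nu})\neq0$, and Corollary \ref{cor-detect} gives (a).
\end{rmk}

\end{document}
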